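\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\mathspan}{span}

\begin{document}

\title{Refocusing of geodesics without a common return time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the sphere of any dimension $n\geq 3$, we construct smooth Riemannian metrics for which the geodesics from one point come back, simultaneously, arbitrarily close to it, although no point has a common return time for its geodesics. This answers a question of Chernov, Kinlaw, and Sadykov, and it gives ultrastatic spacetimes which are refocusing but not strongly refocusing. We also construct a Finsler two-sphere on which all geodesics from one point return to it, again without a common return time. All examples can be taken arbitrarily close to the round metric.
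\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SecIntro}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq 2$, and let $x\in M$. If all unit speed geodesics from $x$ return to $x$ at the same positive time, then $M$ is compact with finite fundamental group, and its rational cohomology ring has one generator. This is B\'erard-Bergery's version \cite{BB} of the Bott--Samelson theorem. We study whether such a common return time must exist when the geodesics return simultaneously but only approximately, or exactly but at times which depend on the direction.

\begin{definition}
\label{DefIntro}
Write $\gamma_v$ for the geodesic whose initial velocity is the unit vector $v\in T_xM$. Then $(M,g)$ is
\begin{enumerate}
\item a \emph{$Y^x_l$-manifold}, where $l>0$, if $\gamma_v(l)=x$ for all $v$;
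\item a \emph{$Y^x$-manifold} if for every $\eps>0$ there is $l>\eps$ with $d(\gamma_v(l),x)<\eps$ for all $v$;
\item a \emph{$Z^x$-manifold} if for every $v$ there is $l>0$ with $\gamma_v(l)=x$.
\end{enumerate}
We use the same terms for Finsler metrics, which are not assumed to be reversible.
\end{definition}

The second notion is due to Chernov, Kinlaw, and Sadykov \cite{CKS}. They proved that $Y^x$-manifolds are compact with finite fundamental group, and asked whether every $Y^x$-manifold is a $Y^x_l$-manifold for some $l$.

A Finsler example shows where the difficulty lies. The geodesic flow of Katok's metric \cite{Katok} on $\Sph^2$ is the round geodesic flow composed with a rotation of irrational angular speed. At time $2\pi k$, the geodesics from a point $x$ on the equator meet at a point $x_k\neq x$, and the points $x_k$ accumulate at $x$. For a Riemannian metric, a focus cannot move in this way: if the geodesics from $x$ meet anywhere at time $l$, then they meet at $x$ at time $2l$; see Lemma~\ref{LemmaFocus}. The wavefronts of a Riemannian example must therefore become arbitrarily small without ever collapsing to a point. Our main result is that this can happen.

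\begin{thm}
\label{ThmY}
Let $n\geq 3$ and $x\in\Sph^n$. Every $\CI$ neighborhood of the round metric on $\Sph^n$ contains a Riemannian metric $g$ with the following properties.
\begin{enumerate}
\item\label{ItY1} There are $l_j\to\infty$ such that $\sup_v d(\gamma_v(l_j),x)\to 0$.
\item\label{ItY2} For a set of unit vectors $v\in T_x\Sph^n$ of positive measure, $\gamma_v(t)\neq x$ for all $t\neq 0$.
\item\label{ItY3} There are no $y\in\Sph^n$ and $l>0$ for which $(\Sph^n,g)$ is a $Y^y_l$-manifold.
\end{enumerate}
\end{thm}

Thus, a $Y^x$-manifold need not be a $Y^x_l$-manifold, or even a $Z^x$-manifold.

The question has its origin in Lorentzian geometry. Following Low \cite{Low}, a spacetime is \emph{refocusing} at $q$ if $q$ has a neighborhood $U$ such that for every neighborhood $U'\subset U$ of $q$ there is a point outside $U$ all of whose null-geodesics meet $U'$. It is \emph{strongly refocusing} if all null-geodesics through some point pass through a second point. Kinlaw \cite{Kinlaw} found a globally hyperbolic spacetime which is refocusing at a point without being strongly refocusing at that point. Recently, Bauermeister \cite{B2} answered another question from \cite{CKS} by constructing globally hyperbolic spacetimes which are refocusing and not strongly refocusing at all. Theorem~\ref{ThmY} shows that such a spacetime can be a metric product.

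\begin{cor}
\label{CorLorentz}
For $g$ as in Theorem~\ref{ThmY}, the globally hyperbolic spacetime $(\R\times\Sph^n,-dt^2+g)$ is refocusing at $(0,x)$, and it is not strongly refocusing.
\end{cor}

The corresponding question for $Z^x$-manifolds goes back to Besse \cite[Chapter~7]{Besse}. Bauermeister \cite{B1} showed that a real-analytic Riemannian $Z^x$-manifold has a common return time. Our second result settles the smooth Finsler version of Besse's question in the lowest dimension.

\begin{thm}
\label{ThmZ}
Let $x\in\Sph^2$. Every $\CI$ neighborhood of the round metric on $\Sph^2$ contains a Finsler metric for which every geodesic through $x$ returns to $x$ infinitely often in both time directions, and for which the first return times are unbounded. In particular, there is no common return time. The metric can be chosen to have exactly two closed geodesics and to make $\Sph^2$ a $Y^x$-manifold.
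\end{thm}

The metric in Theorem~\ref{ThmY} is explicit, and it has two ingredients. The first is a Zoll metric of revolution \cite{Zoll} which is round outside two small antipodal balls. We view these balls as lenses, each of which exactly undoes the effect of the other; see \S\ref{SubsecLens}. The second is a twist, in the manner of Gluck and Singer \cite{GS}, which rotates an annular beam of geodesics rigidly by an irrational angle; see \S\ref{SubsecTwist}. With the twist placed between the two lenses, the return map of the beam is conjugate to a rotation. The wavefront from $x$ is not invariant under this rotation, but it is recurrent; see \S\ref{SubsecYGeo}. Some additional terms in the metric rule out common return times at all other points; see \S\ref{SubsecYAll}. Theorem~\ref{ThmZ} is proved by the approximation by conjugation method of Anosov and Katok \cite{AK,Katok}. The main point there is to create exact returns for whole arcs of directions, in an order which allows us to preserve them at all later steps.

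We do not settle either question for Riemannian surfaces. Our twist requires $n\geq 3$, and the metrics constructed for Theorem~\ref{ThmZ} are not reversible. For background on manifolds with returning geodesics we refer to \cite{Besse}, and for the Bott--Samelson theorem for Reeb flows to \cite{FLS}.

In \S\ref{SecGeo}, we describe lenses and twists and collect the facts from contact geometry that we need. Theorem~\ref{ThmY} is proved in \S\ref{SecY}, and Theorem~\ref{ThmZ} in \S\ref{SecZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric preliminaries}
\label{SecGeo}

All Riemannian and Finsler geodesics have unit speed. We regard $\Sph^n$ as the unit sphere in $\R^{n+1}$, with round metric $g_0$. From now on, distances and balls in $\Sph^n$ refer to $g_0$.

\subsection{Exact focusing}
\label{SubsecFocus}

We begin with a standard consequence of reversibility.

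\begin{lemma}
\label{LemmaFocus}
If all geodesics from a point $y$ of a complete Riemannian manifold reach the point $y'$ at time $l>0$, then the manifold is a $Y^y_{2l}$-manifold.
\end{lemma}
\begin{proof}
The map $v\mapsto\gamma_v'(l)$ between the unit spheres at $y$ and $y'$ is continuous and injective, hence surjective. Reversing the geodesics, we see that all geodesics from $y'$ reach $y$ at time $l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLorentz}, given Theorem~\ref{ThmY}]
The null-geodesics are the curves $t\mapsto(t,\gamma(t))$, with $\gamma$ a geodesic of $g$. By \eqref{ItY1}, any neighborhood of $(0,x)$ meets all null-geodesics through $(-l_j,x)$ when $j$ is large. Strong refocusing is excluded by \eqref{ItY3} and Lemma~\ref{LemmaFocus}.
\end{proof}

\subsection{Pairs of lenses}
\label{SubsecLens}

Put $\delta=1/100$. Let $h\in\CI([-1,1])$ be odd, with $|h|<1/2$, and suppose that $h|_{[0,1]}$ is non-negative, non-zero, and supported in $(\cos\delta,1)$. In polar coordinates $(s,u)\in(0,\pi)\times\Sph^{n-1}$ around a point $p\in\Sph^n$, set
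\[
  g_p=(1+h(\cos s))^2\,ds^2+\sin^2\!s\,|du|^2.
\]
This is a smooth metric on $\Sph^n$. It equals $g_0$ outside the balls $B(\pm p,\delta)$, which we call a \emph{pair of lenses}. The first part of the next lemma is Zoll's theorem \cite{Zoll}; see also \cite[Chapter~4]{Besse}.

\begin{lemma}
\label{LemmaLens}
The metric $g_p$ has the following properties.
\begin{enumerate}
\item\label{ItLens1} Every geodesic is $2\pi$-periodic, and lies in a three-dimensional linear subspace of $\R^{n+1}$ containing $p$.
\item\label{ItLens2} Let $d(x,p)=\pi/4$, and let $m$ be a great circle through $x$ which misses $p$ and meets $\{h(\cos s)>0\}$. Consider the geodesic which runs from $x$ along $m$ into $B(p,\delta)$. The great circle along which it leaves this ball does not contain $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orthogonal maps fixing $p$ are isometries. Hence every great two-sphere through $p$ is totally geodesic, and we may assume $n=2$, with $u\in\R/2\pi\Z$. Meridians have length $2\int_0^\pi(1+h(\cos s))\,ds=2\pi$, and so does the equator. Any other geodesic has Clairaut constant $\sin^2\!s\,|\dot u|=\sin s_0$ with $0<s_0<\pi/2$, and $s$ oscillates between $s_0$ and $\pi-s_0$. Along it,
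\[
  dt=\frac{(1+h(\cos s))\sin s}{\sqrt{\sin^2s-\sin^2s_0}}\,|ds|,\qquad |du|=\frac{\sin s_0}{\sin^2s}\,dt.
\]
Since $h$ is odd, it does not contribute to the integrals over $[s_0,\pi-s_0]$. A full oscillation therefore takes time $2\pi$ and changes $u$ by $\pm2\pi$, as it does for $g_0$. This proves \eqref{ItLens1}.

In \eqref{ItLens2}, we have $s_0=d(p,m)\in(0,\delta)$. The outgoing great circle is obtained by rotating $m$ around $p$ by the angle
\[
  2\int_{s_0}^\delta\frac{h(\cos s)\sin s_0}{\sin s\sqrt{\sin^2s-\sin^2s_0}}\,ds\in(0,\pi\sup h]\subset(0,\pi/2).
\]
On the other hand, $m$ meets the circle $\{s=\pi/4\}$ only in $x$ and one other point, and the longitudes of these points differ by $2\arccos(\tan s_0)\in(\pi/2,\pi)$. So the rotation takes neither of them to $x$.
\end{proof}

\subsection{Twists}
\label{SubsecTwist}

Let $n\geq 3$, let $e_0,\ldots,e_n$ be the standard basis of $\R^{n+1}$, and take $x=e_0$. Denote the unit sphere of $x^\perp=T_x\Sph^n$ by $\Sigma$. For $\om\in\Sigma$, put
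\[
  m_\om(t)=x\cos t+\om\sin t.
\]
We give the point $m_\om(r)$, $0<r<\pi$, the polar coordinates $(r,\om)$, and say that it lies \emph{over} $\om$. Let $R_\theta$ be the rotation by the angle $\theta$ in the $(e_2,e_3)$-plane, and let $K$ be its generating vector field on $\Sigma$.

Fix a smooth function $\beta\geq 0$ with $\int\beta=1$ which is even around $\pi/2$ and supported in $|r-\pi/2|<\pi/16$. Given a vector field $W$ and a function $\kappa$ on $\Sigma$, define
\begin{equation}
\label{EqTwist}
  g_{W,\kappa}=dr^2+e^{2\beta(r)\kappa(\om)}\sin^2\!r\,\bigl|d\om-\beta(r)W(\om)\,dr\bigr|^2.
\end{equation}
This metric equals $g_0$ outside the \emph{slab} $\{|r-\pi/2|<\pi/16\}$.

\begin{lemma}
\label{LemmaTwist}
Let $\psi$ be the time one map of $W$.
\begin{enumerate}
\item\label{ItTwist1} The integral curves of $V=\pa_r+\beta(r)W$ are geodesics of $g_{W,\kappa}$ from $x$ to $-x$. The geodesic from $x$ with initial velocity $\om$ follows one of them and returns along another. At time $2\pi$ it is at $x$, with velocity
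\[
  T\om=-\psi^{-1}(-\psi(\om)).
\]
\item\label{ItTwist2} Let $\alpha\in\R$ and $\Theta(r,\om)=(r,R_{\alpha b(r)}\om)$, where $b(r)=\int_0^r\beta$. Over any $R_\theta$-invariant open subset of $\Sigma$ on which $W=\alpha K$ and $\kappa$ is constant,
\[
  \Theta^*g_{W,\kappa}=dr^2+e^{2\kappa\beta(r)}\sin^2\!r\,|d\om|^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g_{W,\kappa}(V,\cdot)=dr$ and $dr(V)=1$. Thus $V$ is a gradient of unit length, and its integral curves are geodesics. The one starting over $\om$ reaches $-x$ over $\psi(\om)$. The geodesic continues over $-\psi(\om)$ along an integral curve of $-V$, and arrives at $x$ over $\psi^{-1}(-\psi(\om))$. This gives \eqref{ItTwist1}. For \eqref{ItTwist2}, note that $\Theta$ pulls $d\om-\alpha\beta K\,dr$ back to $R_{\alpha b(r)}d\om$.
\end{proof}

\subsection{Contact flows}
\label{SubsecContact}

This subsection is used only in \S\ref{SecZ}; see \cite{Geiges} for background. Let $P=S^*\Sph^2$ be the round unit cotangent bundle, with its contact form $\lambda$. Contact vector fields $X$ correspond bijectively to their Hamiltonians $\lambda(X)\in\CI(P)$. If $\lambda(X)$ is $\mathcal C^2$-close to $1$, its homogeneous extension of degree one is the dual norm of a Finsler metric. The flow of $X$ is then the geodesic flow of this metric, after radial projection to $P$.

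The torus $\T=\R^2/2\pi\Z^2$ acts on $P$ preserving $\lambda$: the element $(s,\theta)$ acts by the round geodesic flow for time $s$ and the rotation by $\theta$ around the polar axis. Let $\cO_\pm\subset P$ be the lifts of the two orientations of the equator. The action is free on $P^\circ=P\setminus(\cO_+\cup\cO_-)$.

Take $x$ on the equator, and put
\[
  F=S^*_x\Sph^2,\qquad \{v_\pm\}=F\cap\cO_\pm,\qquad F^\circ=F\cap P^\circ.
\]
The angular momentum $z=\lambda(\pa_\theta)$ maps each of the two components of $F^\circ$ diffeomorphically onto $(-1,1)$. Declaring one of them to be $\{s=\theta=0\}$, we obtain
\[
  P^\circ=\T\times(-1,1),\qquad\lambda=ds+z\,d\theta.
\]
For $|\alpha|<1$, the geodesic flow of Katok's metric is generated by
\[
  Z_\alpha=\pa_s+\alpha\pa_\theta,
\]
which is the Reeb vector field of $\lambda_\alpha=\lambda/(1+\alpha z)$.

Suppose that $\alpha$ is rational, with denominator $q$. The flow of $Z_\alpha$ is then the action of a circle $C_\alpha\subset\T$, and all orbits in $P^\circ$ have least period $2\pi q$. The quotient map
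\begin{equation}
\label{EqQuotient}
  \varpi\colon P^\circ\to Q=(\T/C_\alpha)\times(-1,1)
\end{equation}
is a circle bundle over an annulus, on which $\T$ acts by rotations. The form $d\lambda_\alpha$ descends to a rotation invariant area form on $Q$. By pulling back Hamiltonians, every compactly supported Hamiltonian diffeomorphism of $Q$ lifts to a diffeomorphism of $P$ which preserves $\lambda_\alpha$, commutes with $C_\alpha$, and is the identity near $\cO_\pm$. Legendrian curves in $P^\circ$ are the horizontal lifts of their projections. Hence two parameterized Legendrian arcs with the same projection differ by a single element of $C_\alpha$.

We record two standard extension statements.

\begin{lemma}
\label{LemmaCutoff}
Let $\mu_b$ be a smooth family of contactomorphisms of $P$, with $b$ in a ball around $0\in\R^k$ and $\mu_0=\Id$. Let $A\subset U\subset P$, with $A$ compact and $U$ open. Then there is a smooth family of contactomorphisms $\nu_b$, supported in a fixed compact subset of $U$, such that $\nu_0=\Id$, and $\nu_b=\mu_b$ on a fixed neighborhood of $A$ for small $b$.
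\end{lemma}
\begin{proof}
Multiply the Hamiltonian of the isotopy $[0,1]\ni t\mapsto\mu_{tb}$ by a function in $\CI_c(U)$ which equals $1$ near $A$, and take the time one map.
\end{proof}

\begin{lemma}
\label{LemmaArcs}
Let $\cW$ be a connected surface with an area form, and let $I$ be a finite disjoint union of compact intervals. For any two embeddings $u_0,u_1\colon I\to\cW$, there is a compactly supported Hamiltonian diffeomorphism $f$ of $\cW$ with $f\circ u_0=u_1$.
\end{lemma}
\begin{proof}
Shrinking the arcs to short segments and moving these, we join $u_0$ to $u_1$ by a smooth family of embeddings $u_t$. Requiring a Hamiltonian vector field to equal $\pa_tu_t$ along $u_t(I)$ prescribes the differential of its Hamiltonian along $u_t(I)$. We integrate the tangential part along each arc, and extend the result to a compactly supported function with the prescribed normal derivative, smoothly in $t$. The time one map of this Hamiltonian is $f$.
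\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate refocusing on Riemannian spheres}
\label{SecY}

In this section we prove Theorem~\ref{ThmY}, using the notation of \S\S\ref{SubsecLens}--\ref{SubsecTwist}. We write $\om_1=\om\cdot e_1$ for $\om\in\Sigma$.

\subsection{Construction of the metric}
\label{SubsecYMetric}

Let $\om_*=(e_1+e_2)/\sqrt2$. Let $N_0\subset N\subset\Sigma$ be the closed neighborhoods of radii $1/20$ and $1/10$ of the circle $\{R_\theta\om_*\colon\theta\in\R\}$. Both sets are $R_\theta$-invariant, and on $N$ we have $1/2<\om_1<4/5$ and $K\neq 0$. Put
\[
  p=m_{\om_*}(\pi/4),\qquad p'=m_{R_\pi\om_*}(3\pi/4).
\]
Let $g_1$ be equal to $g_p$ on $B(\pm p,\delta)$, to $g_{p'}$ on $B(\pm p',\delta)$, and to $g_0$ elsewhere. The four lenses are disjoint, lie over $N_0\cup-N_0$, and are contained in $\{|r-\pi/2|>3\pi/16\}$.

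Choose smooth functions $\chi,\chi_1\colon[-1,1]\to[0,1]$ such that $\chi=0$ on $[-1,0]$ and $\chi=1$ on $[1/2,1]$, while $\chi_1=0$ on $[-1,9/10]$ and $\chi_1=1$ near $1$. Choose $\varrho\in\CI(\Sigma)$ which is positive on
\[
  \Sigma'=\Sigma\setminus\bigl(N\cup-N\cup\{\pm e_1\}\bigr)
\]
and vanishes to infinite order on the complement. For $\eps>0$ and $\alpha/2\pi$ irrational, set
\[
  W=\alpha\chi(\om_1)K+\eps\varrho\,\nabla\om_1,\qquad\kappa=\eps\chi_1(\om_1).
\]
We define $g$ to be $g_{W,\kappa}$ in the slab and $g_1$ outside it. This metric is smooth, and it tends to $g_0$ in $\CI$ as $h,\alpha,\eps\to 0$.

Until \S\ref{SubsecYAll}, we use only the following properties of $W$ and $\kappa$:
\begin{equation}
\label{EqYProps}
  W=\alpha K\ \text{on}\ N,\qquad W=0\ \text{on}\ {-N},\qquad\kappa=0\ \text{on}\ N\cup-N.
\end{equation}
In particular, the flow of $W$ preserves each of the sets $\pm N_0$ and $\pm N$. For $\om\notin N_0\cup-N_0$, the geodesic of Lemma~\ref{LemmaTwist}\eqref{ItTwist1} therefore never meets a lens. It is thus the geodesic $\gamma_\om$ of $g$, and
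\begin{equation}
\label{EqYOutside}
  \gamma_\om(2\pi k)=x,\qquad k\in\Z,\ \ \om\notin N_0\cup-N_0.
\end{equation}

\subsection{The geodesics of the beam}
\label{SubsecYGeo}

Let $\om\in N$. When $h$ is small, the $g_1$-geodesic from $x$ with initial velocity $\om$ agrees near $t=\pi/2$ with a parameterized great circle, which we call $c_\om(t)$. For $\theta\in\R/2\pi\Z$, let $\sigma_{\om,\theta}$ be the $g_1$-geodesic which agrees with $R_\theta c_\om$ near $t=\pi/2$. It depends continuously on $(\om,\theta)$, and $\sigma_{\om,0}$ starts at $x$ with velocity $\om$.

For $h=0$ we would have $\sigma_{\om,\theta}=m_{R_\theta\om}$. We fix $h$ so small in $\CI$ that
\begin{equation}
\label{EqYClose}
  d\bigl(\sigma_{\om,\theta}(t),m_{R_\theta\om}(t)\bigr)<\delta
\end{equation}
for all $\om\in N$, all $\theta$, and $|t|\leq 2\pi$. This has the following consequences.
\begin{enumerate}
\item[(a)] If $\sigma_{\om,\theta}|_{[-2\pi,2\pi]}$ meets $B(\pm p,\delta)$, then $d(R_\theta\om,\om_*)<4\delta$. If it meets $B(\pm p',\delta)$, then $d(R_\theta\om,R_\pi\om_*)<4\delta$. Since $\om_*\perp R_\pi\om_*$, it meets at most one pair of lenses, and so it is a geodesic of $g_p$ or of $g_{p'}$. By Lemma~\ref{LemmaLens}, $\sigma_{\om,\theta}$ is $2\pi$-periodic, and \eqref{EqYClose} holds for all $t$.
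\item[(b)] For $t$ in a neighborhood of $[3\pi/8,5\pi/8]$, we have $\sigma_{\om,\theta}(t)=R_\theta c_\om(t)$, and this point lies over $N$, with $|r-\pi/2|<3\pi/16$.
\item[(c)] For $-11\pi/8\leq t\leq 3\pi/8$, the point $\sigma_{\om,\theta}(t)$ lies outside the slab or over $-N$.
\end{enumerate}
The assertions about lying over $\pm N$ follow from \eqref{EqYClose} when $\om\in N_0$. When $\om\in N\setminus N_0$, they hold because $\sigma_{\om,\theta}=m_{R_\theta\om}$.

\begin{prop}
\label{PropBeam}
For $\om\in N$ and $k\in\Z$, the geodesic $\gamma_\om$ of $g$ satisfies
\begin{equation}
\label{EqBeam}
  \gamma_\om(t+2\pi k)=
  \begin{cases}
    \sigma_{\om,k\alpha}(t), & -11\pi/8\leq t\leq 3\pi/8,\\
    \Theta\bigl(R_{k\alpha}c_\om(t)\bigr), & 3\pi/8\leq t\leq 5\pi/8.
  \end{cases}
\end{equation}
\end{prop}
\begin{proof}
Along the arcs in the first line, $g$ agrees with $g_1$ to infinite order, by (c) and \eqref{EqYProps}. Along $R_{k\alpha}c_\om|_{[3\pi/8,5\pi/8]}$, the metric $\Theta^*g$ agrees with $g_0$ to infinite order, by (b) and Lemma~\ref{LemmaTwist}\eqref{ItTwist2}. Hence all arcs on the right side of \eqref{EqBeam} are geodesics of $g$.

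Now $\Theta=\Id$ before the slab, and $\Theta=R_\alpha$ after it. The two lines therefore agree near $t=3\pi/8$. Near $t=5\pi/8$, the second line equals
\[
  R_{(k+1)\alpha}c_\om(t)=\sigma_{\om,(k+1)\alpha}(t)=\sigma_{\om,(k+1)\alpha}(t-2\pi),
\]
by (b) and (a). So the arcs fit together to a single geodesic, which starts at $x$ with velocity $\om$.
\end{proof}

Choose integers $k_j\to\infty$ with $k_j\alpha\to 0$ in $\R/2\pi\Z$. By Proposition~\ref{PropBeam} and the compactness of $N$,
\[
  \gamma_{\pm\om}(2\pi k_j)=\gamma_\om(\pm2\pi k_j)=\sigma_{\om,\pm k_j\alpha}(0)\to\sigma_{\om,0}(0)=x,
\]
uniformly for $\om\in N$. Together with \eqref{EqYOutside}, this proves part~\eqref{ItY1} of Theorem~\ref{ThmY}, with $l_j=2\pi k_j$.

\subsection{Geodesics which never return}
\label{SubsecYNever}

The next statement contains part~\eqref{ItY2}.

\begin{prop}
\label{PropNever}
At each of the points $x$ and $-x$, the directions whose geodesics pass through that point only once form a set of positive measure.
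\end{prop}
\begin{proof}
Consider the non-empty open set of $\om\in N_0$ for which $m_\om$ satisfies the hypotheses of Lemma~\ref{LemmaLens}\eqref{ItLens2}. For such $\om$, the great circle $c_\om$ misses $x$. Hence $x$ and $c_\om$ span the three-dimensional space
\[
  E_\om=\mathspan(x,p,\om)=\mathspan(x,\om_*,\om).
\]
Suppose that $\gamma_\om$ passes through $x$ at a non-zero time. By \eqref{EqYClose} and \eqref{EqBeam}, this time is $t+2\pi k$ with $|t|<\delta$ and $\sigma_{\om,k\alpha}(t)=x$. Here $k\neq 0$, since $\gamma_\om=m_\om$ on $[-\delta,\delta]$.

The geodesic $\sigma_{\om,k\alpha}$ must meet $B(p,\delta)$. Otherwise it would agree on $[-\delta,\pi/2]$ with $R_{k\alpha}c_\om$, which misses $x$. By (a) and Lemma~\ref{LemmaLens}\eqref{ItLens1}, it therefore lies in a three-dimensional subspace containing $p$. This subspace also contains $x$ and $R_{k\alpha}c_\om$, so it is $R_{k\alpha}E_\om$. We conclude that $R_{-k\alpha}p\in E_\om$, and hence
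\[
  R_{-k\alpha}\om_*\in E_\om\cap x^\perp=\mathspan(\om_*,\om).
\]
As $\alpha/2\pi$ is irrational, $\om_*$ and $R_{-k\alpha}\om_*$ are linearly independent. Thus $\om$ lies on the great circle of $\Sigma$ through these two points. Since $\dim\Sigma\geq 2$, the union of these circles over $k\neq 0$ has measure zero. This proves the claim at $x$.

The map $(r,\om)\mapsto(\pi-r,R_\pi\om)$ is an isometry of $g_1$ which exchanges $x$ with $-x$ and $p$ with $p'$. It transforms \eqref{EqTwist} into a twist satisfying \eqref{EqYProps} with $-\alpha$ in place of $\alpha$. The claim at $-x$ follows by applying the above to the transformed metric.
\end{proof}

\subsection{Absence of common return times}
\label{SubsecYAll}

It remains to prove part~\eqref{ItY3}. Suppose that $(\Sph^n,g)$ is a $Y^y_l$-manifold. Then every geodesic $\gamma$ with $\gamma(t_0)=y$ satisfies
\begin{equation}
\label{EqYProgression}
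  \gamma(t_0+jl)=y,\qquad j\in\Z.
\end{equation}
By Proposition~\ref{PropNever}, $y\neq\pm x$. We distinguish three cases.

\underline{$y$ lies over $\Sigma'$}: the set $\Sigma'$ is preserved by $\om\mapsto-\om$ and by the flow of $W$. The integral curve of $V$ through $y$ is thus part of a geodesic $\gamma_\om$ with $\om\in\Sigma'$, which is described by Lemma~\ref{LemmaTwist}\eqref{ItTwist1}. On $\Sigma'$ we have $W\om_1=\eps\varrho|\nabla\om_1|^2>0$, so
\[
  (T\om)_1>(\psi(\om))_1>\om_1.
\]
Hence the directions $T^k\om$, $k\in\Z$, are distinct. The geodesic $\gamma_\om$ consists of the integral curves of $V$ starting over $T^k\om$, traversed forwards, and those starting over $-T^k\om$, traversed backwards. It therefore passes through $y$ at most twice, contradicting \eqref{EqYProgression}.

\underline{$y$ lies over $N\cup-N$}: choose a geodesic through $x$ and $y$. Its velocity at $x$ lies in $N\cup-N$, since all other geodesics from $x$ stay over the complement of this set. After reversing it if necessary, we have $y=\gamma_\om(t_0)$ with $\om\in N$.

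The maps $R_\theta$ and $\Theta$ preserve the components along $e_0$ and $e_1$. By \eqref{EqYClose} and \eqref{EqBeam}, the projection of $\gamma_\om(t)$ to this plane is within $\delta$ of $(\cos t,\om_1\sin t)$. Since $\om_1>1/2$, equation~\eqref{EqYProgression} gives $|e^{ijl}-1|\leq 4\delta$ for all $j$. Hence $l=2\pi m$ with an integer $m\geq 1$.

Write $t_0=t+2\pi k_0$ with $-11\pi/8\leq t<5\pi/8$. The angles $\theta_j=(k_0+jm)\alpha$ are dense in $\R/2\pi\Z$. By (a), there are infinitely many $j$ for which $\sigma_{\om,\theta_j}$ meets no lens, and so equals $R_{\theta_j}c_\om$. Since $\Theta$ commutes with $R_\theta$, formula~\eqref{EqBeam} shows that $y=R_{\theta_j}y'$ for these $j$, with $y'$ independent of $j$. Thus $y$ is fixed by a non-trivial rotation $R_\theta$. This is impossible, because $K\neq 0$ on $N\cup-N$.

\underline{$y$ lies over $\pm e_1$}: as $W(\pm e_1)=0$, the great circle $m_{e_1}$ is a simple closed geodesic of $g$ of length $2\pi$. We have $y=m_{e_1}(t_0)$ with $t_0\notin\pi\Z$. So again $l=2\pi m$, and every normal Jacobi field along $m_{e_1}$ which vanishes at $t_0$ must vanish at $t_0+2\pi m$.

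Let $f$ be the $2\pi$-periodic function equal to $e^{\eps\beta(t)}\sin t$ on $[0,2\pi]$. The function $\varrho$ vanishes to infinite order at $\pm e_1$, so it does not affect the curvature along $m_{e_1}$. By Lemma~\ref{LemmaTwist}\eqref{ItTwist2}, the Jacobi equation in a parallel normal frame is therefore the scalar equation $J''=(f''/f)J$. Let $J_0$ be the solution which equals $\cos t$ near $t=0$. Integrating $(J_0/f)'=-f^{-2}$ across the slab, we find
\[
  J_0(t+2\pi)=J_0(t)+cf(t),\qquad c=\int_0^\pi\frac{1-e^{-2\eps\beta(t)}}{\sin^2t}\,dt>0.
\]
The solution $f(t_0)J_0-J_0(t_0)f$ vanishes at $t_0$, but its value at $t_0+2\pi m$ is $mcf(t_0)^2\neq 0$. This contradiction completes the proof of Theorem~\ref{ThmY}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact returns on a Finsler two-sphere}
\label{SecZ}

We now prove Theorem~\ref{ThmZ}, using the notation of \S\ref{SubsecContact}. The geodesic vector field will be a limit of vector fields $\Psi^*Z_\alpha$, where $\alpha$ is rational and $\Psi$ belongs to the group $G$ of contactomorphisms of $P$ which are the identity near $\cO_+\cup\cO_-$. We keep track of returning directions by means of the following notion.

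\begin{definition}
\label{DefList}
An \emph{ordered list} is a finite sequence of compact arcs $I_i\subset F^\circ$ and embeddings $\tau_i\colon I_i\to F^\circ$, $1\leq i\leq k$, such that $\tau_i(I_i)$ is disjoint from
\[
  A_i=\bigcup_{j\leq i}I_j\cup\bigcup_{j<i}\tau_j(I_j).
\]
We say that $\Psi\in G$ \emph{realizes} the list with the elements $a=(a_1,\ldots,a_k)\in\T^k$ if
\begin{equation}
\label{EqRealize}
  a_i\circ\Psi=\Psi\circ\tau_i\quad\text{on}\ I_i,\qquad 1\leq i\leq k.
\end{equation}
\end{definition}

If $a_i=(t_i,\alpha t_i)$, then \eqref{EqRealize} says that the time $t_i$ map of $\Psi^*Z_\alpha$ equals $\tau_i$ on $I_i$. In that case, all directions in $I_i$ return to $F$ at time $t_i$.

\subsection{Preserving returns}
\label{SubsecZKeep}

The ordering lets us correct the equations \eqref{EqRealize} one at a time.

\begin{lemma}
\label{LemmaKeep}
Suppose $\Psi$ realizes an ordered list with $a\in\T^k$. For $a'$ near $a$ there is $\Xi_{a'}\in G$, depending smoothly on $a'$, such that $\Xi_a=\Id$ and $\Xi_{a'}\Psi$ realizes the same list with $a'$.
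\end{lemma}
\begin{proof}
Suppose inductively that we have a family $\Xi=\Xi_{a'}$ for which the first $i-1$ equations hold; for $i=1$, take $\Xi=\Id$. The contactomorphism
\[
  \mu=a_i'\,\Xi\,a_i^{-1}\,\Xi^{-1}
\]
depends smoothly on $a'$ and is the identity at $a'=a$. Apply Lemma~\ref{LemmaCutoff} with $A=\Psi(\tau_i(I_i))$ and $U=P^\circ\setminus\Psi(A_i)$. For $a'$ near $a$, we obtain $\nu\in G$ which equals $\mu$ on $\Xi\Psi(\tau_i(I_i))$ and is the identity on $\Xi\Psi(A_i)$. Replacing $\Xi$ by $\nu\Xi$ does not affect the first $i-1$ equations. On $I_i$, we now have
\[
  \nu\Xi\Psi\tau_i=a_i'\,\Xi\,a_i^{-1}\Psi\tau_i=a_i'\,\Xi\Psi=a_i'\,\nu\Xi\Psi,
\]
which is the $i$-th equation.
\end{proof}

\subsection{Creating returns}
\label{SubsecZNew}

For $0<\zeta<1$, let $E_\zeta=F\cap\{|z|\leq\zeta\}$. This is a union of two compact arcs. To create returns for $E_\zeta$, we deform a part of $\Psi(F)$ near $v_\pm$ until it contains a translate of every small piece of the deformed image of $E_\zeta$.

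\begin{prop}
\label{PropNew}
Let $\alpha\in(-1,1)$ be rational, and suppose $\Psi$ realizes an ordered list with elements of $C_\alpha$. Let $\zeta$ be such that $E=E_\zeta$ contains all arcs $I_i$ and $\tau_i(I_i)$ of this list. Then there are $\Phi\in G$ with $\Phi^*Z_\alpha=Z_\alpha$, and an ordered list extending the given one, such that
\begin{enumerate}
\item $\Phi\Psi$ realizes the extended list, with the old elements $a_i$ unchanged;
\item the new arcs $I_i$ cover $E$, and each of them occurs twice.
\end{enumerate}
\end{prop}
\begin{proof}
We work in the annulus $Q$ of \eqref{EqQuotient}, with angular coordinate $\vartheta\in\R/2\pi\Z$. Pick $\zeta'<1$ with $\varpi\Psi(E)\subset\{|z|<\zeta'\}$, and put $U_\pm=\{\pm z>\zeta'\}\subset Q$. By Lemma~\ref{LemmaArcs}, there is a compactly supported Hamiltonian diffeomorphism $f_1$ of $Q$ which maps a point of $U_+$ into $\{z<0\}$ and a point of $U_-$ into $\{z>0\}$. Set
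\[
  \cW_\pm=f_1(U_\pm),\qquad u=f_1\circ\varpi\circ\Psi\colon F^\circ\to Q.
\]
The sets $\cW_\pm$ are open, connected, disjoint from each other, and disjoint from $u(E)$. Their union meets every level circle of $z$. The map $u$ is an immersion, since $\Psi(F)$ is Legendrian.

We may also arrange that $z\circ u$ has only finitely many critical points on $E$. Indeed, write the area form as $d\eta\wedge d\vartheta$, where $\eta$ is a function of $z$ with non-zero derivative. Then $(\eta,\cos\vartheta,\sin\vartheta)\circ u$ is an immersion into $\R^3$. By Sard's theorem,
\[
  (\eta+b_1\cos\vartheta+b_2\sin\vartheta)\circ u
\]
is a Morse function for almost all $(b_1,b_2)$. For small $(b_1,b_2)$, the map $(\vartheta,\eta)\mapsto(\vartheta,\eta+b_1\cos\vartheta+b_2\sin\vartheta)$ agrees near $u(E)$ with a compactly supported Hamiltonian diffeomorphism close to the identity. Composing $f_1$ with the latter gives the claim and preserves the properties above.

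Thus $E$ is a union of a finite number $L$ of compact arcs on which $z\circ u$ is strictly monotone. For a large integer $m$, cut them at the points where $z\circ u\in m^{-1}\Z$. The resulting arcs, each taken twice, are the new $I_i$. The map $u$ embeds each of them. The largest diameter $d$ of the arcs $u(I_i)$, in the coordinates $(\vartheta,z)$, tends to $0$ as $m\to\infty$. Moreover, the range of $z$ on any one of these arcs meets the ranges on at most $6L$ others.

By compactness, there is $w>0$, independent of $m$, with the following property: for each $z_0\in z(u(E))$, one of the sets $\cW_\pm$ contains the product of an angular interval of length $w$ with $[z_0-w,z_0+w]$. Fix $m$ so that $(12L+1)d<w$. We choose $a_i\in\T$ successively, so that the rotated arcs $a_iu(I_i)$ are pairwise disjoint and lie in $\cW_+\cup\cW_-$. This is possible: the rotation angles which put $u(I_i)$ into $\cW_+\cup\cW_-$ contain an interval of length $w-d$, while at most $6L$ earlier arcs each exclude a set of angles of measure at most $2d$.

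Near $v_\pm$, both $\Psi$ and the lift of $f_1$ are the identity. Hence $u$ embeds an open arc $D_\pm\subset F^\circ\setminus E$, adjacent to $v_\pm$, into $\cW_\pm$. Choose embeddings $\tau_i$ of the new arcs, with pairwise disjoint images, such that $\tau_i(I_i)\subset D_\pm$ when $a_iu(I_i)\subset\cW_\pm$. Since these images miss $E$, the extended list is ordered. Lemma~\ref{LemmaArcs} provides a Hamiltonian diffeomorphism $f_2$, compactly supported in $\cW_+\cup\cW_-$, with $f_2u\tau_i=a_iu$ on each new $I_i$. As $f_2$ is the identity on $u(E)$, this can be written as
\begin{equation}
\label{EqNewProj}
  f_2u\tau_i=a_if_2u\quad\text{on}\ I_i.
\end{equation}

Let $\Phi\in G$ be the lift of $f_2f_1$. It preserves $Z_\alpha$ and commutes with $C_\alpha$, so the old equations \eqref{EqRealize} hold for $\Phi\Psi$. By \eqref{EqNewProj}, the Legendrian arcs $\Phi\Psi\tau_i$ and $a_i\Phi\Psi|_{I_i}$ have the same projection to $Q$ for each new $i$. They coincide once we change $a_i$ by an element of $C_\alpha$.
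\end{proof}

\subsection{Passage to the limit}
\label{SubsecZLimit}

We construct rational numbers $0=\alpha_0<\alpha_1<\cdots<1/2$, with denominators $q_k$, maps $\Psi_k\in G$, and an increasing sequence of ordered lists. Each entry of a list receives a time $t_i\neq 0$, which is never changed afterwards. The map $\Psi_k$ will realize the $k$-th list with the elements $(t_i,\alpha_kt_i)$. Put $X_k=\Psi_k^*Z_{\alpha_k}$, and start with $\Psi_0=\Id$ and the empty list.

Given stage $k$, apply Proposition~\ref{PropNew} with a sufficiently large $\zeta>1-2^{-k}$, obtaining $\Phi$ and new elements $a_i\in\T$. Let $\alpha'>\alpha_k$ be rational. As $\alpha'\to\alpha_k$, its denominator tends to infinity, so $C_{\alpha'}$ converges to $\T$ in the Hausdorff distance. For the new entries, we can thus choose times $t_i$, depending on $\alpha'$, with $(t_i,\alpha't_i)\to a_i$. By periodicity we may prescribe their signs, and we give opposite signs to the two copies of each arc. For the old entries, $(t_i,\alpha't_i)\to a_i$ holds with the times already fixed. Lemma~\ref{LemmaKeep} gives $\Xi\to\Id$ such that $\Xi\Phi\Psi_k$ realizes the extended list with the elements $(t_i,\alpha't_i)$. Moreover,
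\[
  (\Xi\Phi\Psi_k)^*Z_{\alpha'}\to(\Phi\Psi_k)^*Z_{\alpha_k}=X_k\quad\text{in}\ \CI.
\]
We set $\alpha_{k+1}=\alpha'$ and $\Psi_{k+1}=\Xi\Phi\Psi_k$. In this way, $(\alpha_{k+1},X_{k+1})$ can be made as close to $(\alpha_k,X_k)$ as we wish.

For $k\geq 1$, the flow $\phi_t$ of $X_k$ has the following two properties, with distances taken in a fixed metric on $P$:
\begin{enumerate}
\item[(i)] $\phi_{2\pi q_k}$ moves every point by less than $1/k$;
\item[(ii)] $\phi_t(v)\neq v$ whenever $|z(v)|\leq 1-1/k$ and $1/k\leq t\leq q_k$.
\end{enumerate}
Indeed, all orbits of $X_k$ in $P^\circ$ have least period $2\pi q_k$. Both properties persist under small perturbations of the vector field. We choose the successive steps so small that $X_k$ converges in $\CI$ to a contact vector field $X$ in a prescribed neighborhood of $Z_0$, whose flow satisfies (i) and (ii) for all $k$. We also require that $\alpha=\lim\alpha_k$ satisfies $0<\alpha-\alpha_k<q_k^{-2}$ for all $k$. Since $q_k\to\infty$, this makes $\alpha$ irrational.

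By \S\ref{SubsecContact}, $X$ generates the geodesic flow $\phi_t$ of a Finsler metric close to the round one. Every equation $\phi_{t_i}|_{I_i}=\tau_i$ holds for all but finitely many $X_k$, and hence for $X$. The sets $E_\zeta$ exhaust $F^\circ$, so every point of $F^\circ$ returns to $F$ at a positive and at a negative time. Next, $X_k=Z_{\alpha_k}$ near $\cO_\pm$, so $X$ agrees with $Z_\alpha$ to infinite order along $\cO_\pm$. These circles are therefore closed orbits of $X$, with periods $2\pi/(1\pm\alpha)$, and $v_\pm$ return as well. By iteration, every geodesic through $x$ returns infinitely often in both time directions. Property (i) shows that we have a $Y^x$-manifold, and (ii) shows that $\cO_\pm$ are the only closed orbits.

Finally, let $F^\circ\ni v_j\to v_+$, and suppose that the first return times $l_j$ of $v_j$ are bounded. They are bounded below by the injectivity radius, so we may assume $l_j\to l>0$. Then $l$ is a return time of $v_+$, that is, $l=2\pi m/(1+\alpha)$ for an integer $m\geq 1$. In particular, $l\notin\pi\Z$. The conjugate times along $\cO_+$ are those of $Z_\alpha$, which are the multiples of $\pi$, because the flow of $Z_\alpha$ is the round geodesic flow followed by a rotation. Hence the map sending $(t,v)\in\R\times F$ to the base point of $\phi_t(v)$ is injective near $(l,v_+)$. But it sends both $(l,v_+)$ and $(l_j,v_j)$ to $x$. This contradiction shows that the first return times are unbounded, and completes the proof of Theorem~\ref{ThmZ}.

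%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{CKS10}

\bibitem[AK70]{AK}
D.~V. Anosov and A.~B. Katok.
New examples in smooth ergodic theory. Ergodic diffeomorphisms.
\emph{Trans. Moscow Math. Soc.}, 23:1--35, 1970.

\bibitem[Bau25]{B1}
F.~Bauermeister.
Topological consequences of null-geodesic refocusing and applications to $Z^x$ manifolds.
Preprint, 2025.

\bibitem[Bau26]{B2}
F.~Bauermeister.
Refocusing spacetimes need not be strongly refocusing.
Preprint, arXiv:2605.21871, 2026.

\bibitem[BB77]{BB}
L.~B\'erard-Bergery.
Quelques exemples de vari\'et\'es riemanniennes o\`u toutes les g\'eod\'esiques issues d'un point sont ferm\'ees et de m\^eme longueur, suivis de quelques r\'esultats sur leur topologie.
\emph{Ann. Inst. Fourier}, 27:231--249, 1977.

\bibitem[Bes78]{Besse}
A.~L. Besse.
\emph{Manifolds all of whose geodesics are closed}.
Springer, 1978.

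\bibitem[CKS10]{CKS}
V.~Chernov, P.~Kinlaw, and R.~Sadykov.
Topological properties of manifolds admitting a $Y^x$-Riemannian metric.
\emph{J. Geom. Phys.}, 60:1530--1538, 2010.

\bibitem[FLS15]{FLS}
U.~Frauenfelder, C.~Labrousse, and F.~Schlenk.
Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems.
\emph{J. Topol. Anal.}, 7:407--451, 2015.

\bibitem[Gei08]{Geiges}
H.~Geiges.
\emph{An introduction to contact topology}.
Cambridge University Press, 2008.

\bibitem[GS78]{GS}
H.~Gluck and D.~Singer.
Scattering of geodesic fields, I.
\emph{Ann. of Math.}, 108:347--372, 1978.

\bibitem[Kat73]{Katok}
A.~B. Katok.
Ergodic perturbations of degenerate integrable Hamiltonian systems.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 37:539--576, 1973.

\bibitem[Kin11]{Kinlaw}
P.~Kinlaw.
Refocusing of light rays in space-time.
\emph{J. Math. Phys.}, 52:052505, 2011.

\bibitem[Low06]{Low}
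R.~J. Low.
The space of null geodesics (and a new causal boundary).
In \emph{Analytical and numerical approaches to mathematical relativity}, Lecture Notes in Physics 692, pages 35--50. Springer, 2006.

\bibitem[Zol03]{Zoll}
O.~Zoll.
\"Uber Fl\"achen mit Scharen geschlossener geod\"atischer Linien.
\emph{Math. Ann.}, 57:108--133, 1903.

\end{thebibliography}

\end{document}
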